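\documentclass[letterpaper,12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\npar}[1]{\refstepcounter{theorem}\par\medskip\noindent\textbf{\thetheorem. #1}\ }
\numberwithin{equation}{theorem}

\def\A{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\SS{\mathbb{S}}
\def\k{\mathbf{k}}
\def\V{\mathcal{V}}
\def\G{\mathcal{G}}
\def\T{\mathcal{T}}
\def\gl{\mathfrak{gl}}
\def\d{\partial}
\def\hor{\mathrm{hor}}
\def\bas{\mathrm{bas}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\begin{document}

\title{Gelfand-Fuchs cohomology for affine superspaces\\ by localization}
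\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\k$ be a field of characteristic $0$, and $\V_{m,n}$ the Lie superalgebra of formal vector fields on the affine superspace $\A^{m,n}$. Its continuous cohomology is the local input to the Gelfand-Fuchs theory of supermanifolds of dimension $(m,n)$.

To describe it, give $BGL(m,\CC)$ its decomposition into Schubert cells, and let $X_{2r}$ be the total space of the universal principal bundle over the $2r$-skeleton. We write $\SS$ for the suspension, and agree that $X_{2r}=\emptyset$ for $r<0$ and $\SS\emptyset=S^0$.

\npar{Earlier work.}
Gelfand and Fuchs showed that $H^\bullet(\V_{m,0},\k)\simeq H^\bullet(X_{2m},\k)$ (\cite{GF}, \cite{Fuks}). The case $m=0$ goes back to Fuchs-Leites \cite{FL} and Koszul \cite{Koszul}, and the case $m\le n$ is due to Astashkevich and Fuchs \cite{AF}. Our purpose is to give a short proof of the main theorem of \cite{P1}.

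\begin{atheorem}[Pimenov]
\label{thmA}
For $m\ge1$ there is an isomorphism
$$
H^\bullet(\V_{m,1},\k)\ \simeq\ H^\bullet(\SS^2X_{2(m-1)},\k).
$$
\end{atheorem}

The proof in \cite{P1} rests on computing $H^\bullet(\gl(m,1),\Sigma^\lambda V\otimes\Sigma^\lambda V^*)$ for all Schur functors $\Sigma^\lambda$ of the standard representation $V$. This takes central characters, the representation theory of $\gl(1,1)$, and an induction through spectral sequences indexed by Young diagrams. Starting from that result, a second induction and a comparison with \cite{AF} settle the remaining dimensions in \cite{P2}. Altogether one has the following.

\begin{atheorem}[Astashkevich-Fuchs for $m\le n$, Pimenov for $m>n$]
\label{thmB}
For $m\ge0$ and $n\ge1$ there is an isomorphism of graded vector spaces
$$
H^\bullet(\V_{m,n},\k)\ \simeq\ H^\bullet(\SS^{2n}X_{2(m-n)},\k).
$$
\end{atheorem}

The proof below uses no representation theory of Lie superalgebras and no earlier computation of their cohomology. Its inputs are those of the classical even case. Only its last step is any shorter for $n=1$, so we keep $n$ arbitrary and obtain theorem \ref{thmB} as well. For $n=1$ we also get explicit cocycles, which show that theorem \ref{thmA} holds as an isomorphism of rings.

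\npar{Outline of the proof.}
Let $n=1$ and let $C$ be the cochain algebra of $\V_{m,1}$. The cochain $t$ dual to the odd translation $\d_\xi$ is a polynomial variable of $C$, so we may invert it:
$$
0\to C\to C[t^{-1}]\to N\to0.
$$
A change of variables shows that $C[t^{-1}]$ has the cohomology of a circle, spanned by $1$ and $dt/t$. In the quotient $N$ every monomial has a pole. Because of this, the counting argument of Gelfand and Fuchs works in $N$ with the ordinary Lie algebra $\gl(m)$ in place of $\gl(m,1)$. It shows that $N$ is quasi-isomorphic to $dt/t$ times the Weil algebra of $\gl(m,1)$, truncated above degree $m-1$ in the curvature. In this range the $\gl(m)$-invariants satisfy no relations, and the generators involving the odd coordinate cancel in pairs. What remains is the usual model of $X_{2(m-1)}$, and the long exact sequence produces the double suspension.

\npar{Sources of the method.}
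The use of the Euler field, graphs and the truncated Weil algebra comes from \cite{GF} and \cite{Fuks}; see \cite{Kh} for other extensions of it. Proposition \ref{prop_weil} extends the isomorphism $H^\bullet(\gl(m,n),\k)\simeq H^\bullet(\gl(m),\k)$, $m\ge n$, of \cite{FL}, and is akin to the case of diagrams of height at most $m-n$ in \cite{P1}, \cite{P2}. Lemma \ref{lemma_loc} is a cochain version of the rectification of a non-vanishing homological vector field \cite{Sh}. Localizing in the odd directions of a Lie superalgebra is familiar from Duflo-Serganova theory \cite{GHSS}. Complexes of the same type as $N$ appear in \cite{SZ} and \cite{CG} as complexes of mixed forms or pseudoforms. We know of no earlier application of them to this problem.

\section{Recollections}

The coordinates on $\A^{m,n}$ are $z=(x_1,\dots,x_m,\xi_1,\dots,\xi_n)$. Latin indices $i,j$ refer to even coordinates, Greek indices to odd ones, and $a,b,c$ to both. We write $\bar a$ for the parity of $z_a$. We will use the Poincar\'e lemma in the following form: a free supercommutative algebra $\k[y,dy]$ on any set of even or odd variables $y$ and their differentials has cohomology $\k$.

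\npar{Cochains of $\V_{m,n}$.}
The algebra $C$ of continuous cochains is the free supercommutative algebra on the Taylor coefficients of a generic odd vector field $\sum\omega^a(z)\d_a$. These coefficients have cohomological degree $1$. Signs are governed by parity alone, the series $\omega^a$ having parity $\bar a+1$. The differential is the odd derivation determined by
\begin{equation}
\label{equ_MC}
d\omega^a=-\sum_b\omega^b\,\d_b\omega^a,\qquad dz_a=0.
\end{equation}
Give the coefficient of a monomial of degree $k$ in $z$ the \emph{weight} $k-1$. The only generators of negative weight are
$$
\theta^i=\omega^i(0)\quad\text{(odd)},\qquad t_\alpha=\omega^\alpha(0)\quad\text{(even)}.
$$
Contraction with the Euler field is the odd derivation $\iota_E$ with $\iota_E\omega^a=z_a$. By (\ref{equ_MC}), the commutator $[d,\iota_E]$ acts on elements of weight $w$ as $-w$.

\npar{Weil algebra.}
We multiply matrices by the rule $(PQ)_b^a=\sum_cP_b^cQ_c^a$, and say that $P$ has parity $\epsilon$ if $P_b^a$ has parity $\epsilon+\bar a+\bar b$. Then $(DP)_b^a=(-1)^{\bar b}\,d(P_b^a)$ is an odd derivation of the matrix product. The blocks of $P$ are denoted by
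$$
P_{00}=(P_i^j),\quad P_{01}=(P_i^\alpha),\quad P_{10}=(P_\alpha^i),\quad P_{11}=(P_\alpha^\beta).
$$

The Weil algebra $W=W(m,n)$ of $\gl(m,n)$ is freely generated by the entries of an odd matrix $A$ of degree $1$ and an even matrix $F$ of degree $2$, with
\begin{equation}
\label{equ_weil}
DA=F-A^2,\qquad DF=FA-AF.
\end{equation}
Let $W_{\le r}$ be its quotient by the monomials of degree greater than $r$ in $F$. Since $W$ is also free on the entries of $A$ and $DA$, there is a unique map of differential algebras $\chi\colon W\to C$ with $\chi(A_b^a)=\d_b\omega^a(0)$. We denote this cochain again by $A_b^a$. Differentiating (\ref{equ_MC}) at $z=0$ gives
\begin{equation}
\label{equ_curv}
\chi(F_b^a)=-(-1)^{\bar b}\Big(\sum_i\theta^i\,\d_i\d_b\omega^a(0)+\sum_\alpha t_\alpha\,\d_\alpha\d_b\omega^a(0)\Big).
\end{equation}

Topology enters only through the following classical fact about the even case.

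\begin{theorem}
\label{thm_model}
For every $r$ we have $H^\bullet(W(m,0)_{\le r})\simeq H^\bullet(X_{2r},\k)$.
\end{theorem}

Indeed, by the transgression theorems of Cartan and Chevalley \cite{GHV}, both sides are computed by the Koszul complex
$$
\Lambda[e_1,e_3,\dots,e_{2m-1}]\otimes\k[c_1,\dots,c_m]/(\deg>2r),\qquad de_{2i-1}=c_i,\quad\deg c_i=2i.
$$
Here the second factor is the cohomology ring of the skeleton, and its relations hold already for forms representing the $c_i$, for dimension reasons. See \cite[\S2.2]{Fuks} for the case $r=m$.

\npar{Basic elements.}
The entries of $A_{00}$ are dual to the subalgebra $\gl(m)$ spanned by the fields $x_i\d_{x_j}$. In $W$ and $C$ the contractions $\iota_X$, $X\in\gl(m)$, are the partial derivatives in these entries, and $L_X=[d,\iota_X]$ is the tensor action on Latin indices.

By a \emph{$W$-complex} we mean a differential graded $W$-module $M$ with contractions $\iota_X$, obeying the Leibniz rule and Cartan's relations, which is a sum of finite-dimensional simple $\gl(m)$-modules under $L_X$. Then $M=\Lambda[A_{00}]\otimes M_\hor$, where the space $M_\hor$ of \emph{horizontal} elements is the common kernel of the contractions. The invariant horizontal elements form the \emph{basic} subcomplex $M_\bas$.

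\begin{lemma}[cf.\ \cite{HS}]
\label{lemma_basic}
A map of $W$-complexes which is a quasi-isomorphism on basic subcomplexes is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter $\Lambda[A_{00}]\otimes M_\hor$ by the degree of the second factor. This filtration is finite in each total degree, and the associated graded complex is the cochain complex of $\gl(m)$ with coefficients in $M_\hor$. As $\gl(m)$ is reductive and $M_\hor$ is semisimple, we have $E_1=H^\bullet(\gl(m),\k)\otimes M_\bas$ and $E_2=H^\bullet(\gl(m),\k)\otimes H^\bullet(M_\bas)$. So the map is an isomorphism on $E_2$.
\end{proof}

\npar{Invariants and graphs.}
Let $\T$ be a set of $\gl(m)$-tensors, each even or odd, symmetric in its lower indices and with at most one upper index. Let $\k[\T]$ be the free supercommutative algebra on their components. A tensor with a single index is a \emph{vector} if the index is upper, and a \emph{covector} if it is lower.

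A \emph{graph} is a finite directed graph with vertices labelled by elements of $\T$, together with an ordering of the odd vertices. A vertex has one outgoing edge for each upper index of its label, and one incoming edge for each lower index. Let $\G$ be the span of the isomorphism classes of graphs, where reordering the odd vertices multiplies a graph by the sign of the permutation. Thus a graph is zero in $\G$ exactly when some automorphism induces an odd permutation of its odd vertices. The non-zero graphs, taken up to sign, form a basis of $\G$.

Contracting indices along edges gives a map $\G\to\k[\T]^{\gl(m)}$. The two fundamental theorems of invariant theory (\cite{Weyl}, \cite[\S2.1]{Fuks}) say that \emph{this map is onto, and its kernel is spanned by the alternating sums obtained by choosing $m+1$ edges of a graph and permuting their heads in all ways}. This is the usual statement for tensor powers, after taking coinvariants of the finite group that permutes symmetric indices and equal factors.

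Divide the vertices that have a lower index into \emph{targets}, as follows. All vertices labelled by the same even covector form one target, and every other such vertex is a target by itself.

\begin{lemma}
\label{lemma_targets}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item Distinct non-zero graphs with at most $m$ targets give linearly independent invariants.
\item Let $\theta\in\T$ be an odd vector. In a non-zero graph, each target receives at most one edge from the vertices labelled $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging two heads that lie in the same target does not change a graph.

a) All terms of an alternating sum have the same targets. If there are at most $m$ of them, then two of the $m+1$ heads lie in the same target, and the terms cancel in pairs already in $\G$.

b) Exchanging the heads of two such edges is the same as transposing their tails, which are odd vertices. So the graph would equal its negative.
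\end{proof}

\section{Cohomology of the truncated Weil algebra}

Setting to zero all entries with a Greek index defines a map of differential algebras $\rho\colon W(m,n)\to W(m,0)$.

\begin{proposition}
\label{prop_weil}
The map $\rho\colon W(m,n)_{\le m-n}\to W(m,0)_{\le m-n}$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
For $m<n$ both sides are zero, so let $m\ge n$. By lemma \ref{lemma_basic} it suffices to compare the basic subcomplexes. Denote by $B$ that of the source.

The horizontal elements of $W$ are the polynomials in the blocks other than $A_{00}$. With their Greek indices fixed, these are tensors with at most one upper and one lower index. The connected graphs are therefore cycles and paths, namely $\tr F_{00}^{k+1}$ and the entries of
\begin{equation}
\label{equ_paths}
A_{11},\qquad F_{11},\qquad P_{10}F_{00}^kQ_{01}\qquad\quad(k\ge0,\ \ P,Q\in\{A,F\}).
\end{equation}
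None of them is zero in $\G$, so $\G$ is the free supercommutative algebra on them. A graph of degree $p$ in $F$ has at most $n+p$ targets, because the columns of $A_{01}$ are $n$ even covectors. By lemma \ref{lemma_targets}(a), $B$ is this free algebra truncated above degree $m-n$ in $F$.

Write $\str P=\tr P_{00}-\tr P_{11}$ for an even matrix $P$. Another system of free generators of $\G$ consists of $s_{k+1}=\str F^{k+1}$ and the entries of
\begin{equation}
\label{equ_new}
(F^{k+1})_{11},\qquad(AF^k)_{11},\qquad(F^{k+1}A)_{11},\qquad(AF^kA)_{11}\qquad\quad(k\ge0).
\end{equation}
To see this, expand in blocks. A term of (\ref{equ_new}) with an intermediate Greek index is a product of shorter paths, and the remaining terms run once through (\ref{equ_paths}). Likewise $s_k-\tr F_{00}^k$ is a polynomial in paths.

Filter $B$ by the degree in $F$. This is a finite filtration. The associated graded differential $d_0$ is given in matrix form by $D_0A=-A^2$ and $D_0F=FA-AF$. Hence
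$$
D_0(F^{k+1})=F^{k+1}A-AF^{k+1},\qquad D_0(AF^k)=-AF^kA,\qquad d_0s_{k+1}=0.
$$
Let $y$ run over the entries of the first two families in (\ref{equ_new}). These formulas show that the last two families may be replaced by the elements $d_0y$. Thus $(B,d_0)$ is the part of
$$
\k[s_1,s_2,\dots]\otimes\k[y,d_0y]
$$
of degree at most $m-n$ in $F$. As $d_0$ preserves this degree, the Poincar\'e lemma gives $H^\bullet(B,d_0)=\k[s_1,s_2,\dots]_{\le m-n}$.

By lemma \ref{lemma_targets}(a) again, the basic subcomplex of $W(m,0)_{\le m-n}$ is the truncated free algebra $\k[\tr F_{00},\tr F_{00}^2,\dots]_{\le m-n}$, with zero differential. Since $\rho(s_k)=\tr F_{00}^k$, the map of basic subcomplexes is a quasi-isomorphism on the associated graded, and hence a quasi-isomorphism.
\end{proof}

\section{Cohomology of \texorpdfstring{$\V_{m,n}$}{V(m,n)}}

Let $\Omega=\k[t_\alpha,dt_\alpha]$ be the de Rham algebra in the variables $t_1,\dots,t_n$, with its natural map to $C$. For $M=\Omega$ or $C$ and a subset $S\subset\{1,\dots,n\}$, let $M_S$ be the differential algebra obtained by inverting the $t_\alpha$ with $\alpha\in S$. Note that $dt_\alpha/t_\alpha$ has degree $1$ and weight $0$.

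\begin{lemma}
\label{lemma_loc}
If $S$ is not empty, then $\Omega_S\to C_S$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Choose $\alpha\in S$ and write $\omega^a=f^a+\xi_\alpha g^a$, where $f^a$ and $g^a$ do not involve $\xi_\alpha$. Putting $\xi_\alpha=0$ in (\ref{equ_MC}) we get
$$
df^a=-f^\alpha g^a-\sum_{b\ne\alpha}f^b\,\d_bf^a.
$$
The series $f^\alpha$ has constant term $t_\alpha$, so it is invertible. Hence passing from the coefficients of the $g^a$ to those of the $df^a$ is an invertible affine change of variables, over the algebra generated by $t_\alpha^{-1}$ and the coefficients of the $f^a$. The latter include all the $t_\beta$. If $y$ runs over the other coefficients of the $f^a$, we obtain $C_S=\Omega_S\otimes\k[y,dy]$, and the Poincar\'e lemma applies.
\end{proof}

\npar{Polar parts.}
Let $N(M)$ be the quotient of $M_{\{1,\dots,n\}}$ by the sum of the $M_S$ with $|S|=n-1$, and put $N=N(C)$. For $n=1$ this is $C[t^{-1}]/C$. In general
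$$
N=\bigoplus_{\nu_1,\dots,\nu_n\ge1}t^{-\nu}\,C',
$$
where $t^{-\nu}=t_1^{-\nu_1}\cdots t_n^{-\nu_n}$, and $C'\subset C$ is the subalgebra on all generators other than the $t_\alpha$. Being derivations, the contractions $\iota_E$ and $\iota_X$ extend to the localizations and descend to $N$.

Put $\sigma_\alpha=\sum_i\theta^iA_i^\alpha$. By (\ref{equ_MC}) we have $dt_\alpha=-\sigma_\alpha-\sum_\beta t_\beta A_\beta^\alpha$. Every $t_\beta$ annihilates $(t_1\cdots t_n)^{-1}$ in $N$, so
$$
\Theta:=\frac{dt_1}{t_1}\cdots\frac{dt_n}{t_n}=(-1)^n\,\frac{\sigma_1\cdots\sigma_n}{t_1\cdots t_n}\quad\text{in }N.
$$
This is a basic cocycle of degree $n$ and weight $0$. If $u\in W$ has degree $p$ in $F$, then by (\ref{equ_curv}) each term of $\chi(u)\Theta$ contains $n+p$ factors taken from the $m$ odd variables $\theta^i$. It therefore vanishes for $p>m-n$, and we obtain a map of complexes of degree $n$
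$$
\Phi\colon W_{\le m-n}\to N,\qquad\Phi(u)=\chi(u)\,\Theta.
$$

\begin{proposition}
\label{prop_thom}
The map $\Phi$ is a quasi-isomorphism. Consequently
$$
H^k(N)\simeq H^{k-n}(X_{2(m-n)},\k),
$$
with the class of $\Theta$ corresponding to $1$.
\end{proposition}

\begin{proof}
The second statement follows from the first by proposition \ref{prop_weil} and theorem \ref{thm_model}. The homotopy $\iota_E$ shows that $N$ is quasi-isomorphic to its part $N_0$ of weight zero. Now $\Phi$ is a map of $W$-complexes into $N_0$, so by lemma \ref{lemma_basic} it is enough to show that it is bijective on basic elements.

\emph{Surjectivity.} Group the generators of $C'$ other than $A_{00}$ into tensors by fixing their Greek indices. The $t_\alpha$ are $\gl(m)$-invariant, and $t^{-\nu}$ has weight $|\nu|=\sum\nu_\alpha\ge n$. So the basic elements of $N_0$ are spanned by the products $t^{-\nu}\Gamma$, where $\Gamma$ is a non-zero graph of weight $-|\nu|$.

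Suppose that $\Gamma$ has $q$ vertices $\theta$, and $p$ vertices of positive weight, whose total weight is $w\ge p$. The only tensors of weight $\le0$ with a lower index are the $n$ even covectors that form $A_{01}$. Hence $\Gamma$ has at most $n+p$ targets, and lemma \ref{lemma_targets}(b) gives the last inequality in
\begin{equation}
\label{equ_count}
n+p\ \le\ |\nu|+w\ =\ q\ \le\ n+p.
\end{equation}
So equality holds throughout. This means that $\nu=(1,\dots,1)$, that all $p$ vertices have weight $1$, and that there are $n+p$ targets, each receiving exactly one edge from a $\theta$.

In particular, each $\sigma_\alpha$ occurs exactly once as a component of $\Gamma$. The other vertices $\theta$ are paired with the vertices of weight $1$. Each pair forms a tensor $\sum_i\theta^i\d_i\d_b\omega^a(0)$, which by (\ref{equ_curv}) is $\pm\chi(F_b^a)$ modulo the $t_\alpha$. Erase the components $\sigma_\alpha$ and replace each pair by the corresponding vertex $F$. The result is a graph $\Gamma'$ for the Weil algebra, and $t^{-\nu}\Gamma=\pm\Phi(\Gamma')$.

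\emph{Injectivity.} The basic elements of $W_{\le m-n}$ are spanned by the non-zero graphs $\Gamma'$ of degree $p\le m-n$ in $F$. For such a graph $\Phi(\Gamma')=\pm\Gamma/(t_1\cdots t_n)$, where $\Gamma$ is obtained by reversing the procedure above. The graph $\Gamma$ determines $\Gamma'$. The two have the same automorphisms, with the same signs, because each pair has the parity of the vertex $F$ it replaces. So the graphs $\Gamma$ are distinct and non-zero. They have at most $n+p\le m$ targets, and by lemma \ref{lemma_targets}(a) they give linearly independent invariants.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmA}]
Let $n=1$ and $t=t_1$, and consider the long exact sequence of
$$
0\to C\to C[t^{-1}]\to N\to0.
$$
By lemma \ref{lemma_loc}, the cohomology of $C[t^{-1}]$ is that of $\k[t,t^{-1},dt]$, with basis $1$ and $dt/t$. By proposition \ref{prop_thom}, $H^k(N)\simeq H^{k-1}(X_{2(m-1)},\k)$. The class $1$ comes from $C$. The class $dt/t$ maps to $\Theta$, which is a basis of $H^1(N)$ since $X_{2(m-1)}$ is connected. Therefore $H^0(C)=\k$, $H^1(C)=H^2(C)=0$, and
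$$
H^k(C)\ \simeq\ H^{k-1}(N)\ \simeq\ H^{k-2}(X_{2(m-1)},\k)\qquad\text{for }k\ge3.
$$
This is the cohomology of $\SS^2X_{2(m-1)}$.
\end{proof}

\begin{remark}[Cocycles and products]
The connecting map shows that every class of positive degree in $H^\bullet(\V_{m,1},\k)$ is represented by a cocycle
$$
\chi(du)\,\frac{dt}{t}\ \in\ C\subset C[t^{-1}],
$$
where $u\in W$ lifts a cocycle of $W_{\le m-1}$. The product of two such cocycles is zero, because $(dt)^2=0$. Products of classes of positive degree also vanish in a suspension, so the isomorphism of theorem \ref{thmA} is one of rings.
\end{remark}

\begin{proof}[Proof of theorem \ref{thmB}]
For $M=\Omega$ or $C$, replace the short exact sequence by the \v Cech sequence
$$
0\to M\to\bigoplus_{|S|=1}M_S\to\dots\to\bigoplus_{|S|=n}M_S\to N(M)\to0.
$$
It is exact by the K\"unneth formula for the $n$ injections $\k[t_\alpha]\to\k[t_\alpha,t_\alpha^{-1}]$, since $M$ is free over $\k[t_1,\dots,t_n]$. Taking termwise the cones of the maps induced by $\Omega\to C$, we get an exact sequence of complexes. Its $n$ middle terms are acyclic by lemma \ref{lemma_loc}, so
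$$
H^k\big(\mathrm{Cone}(\Omega\to C)\big)\ \simeq\ H^{k-n}\big(\mathrm{Cone}(N(\Omega)\to N)\big).
$$
As $H^\bullet(\Omega)=\k$, the left side is the reduced cohomology $\widetilde H^k(\V_{m,n},\k)$.

The complex $N(\Omega)$ is the tensor product of $n$ copies of $\k[t,t^{-1},dt]/\k[t,dt]$, so its cohomology has basis $\Theta$. By proposition \ref{prop_thom}, the map $N(\Omega)\to N$ induces the unit map $\k\to H^\bullet(X_{2(m-n)},\k)$, shifted by $n$. The right side is therefore
$$
\widetilde H^{k-2n}(X_{2(m-n)},\k)\ \simeq\ \widetilde H^k(\SS^{2n}X_{2(m-n)},\k).
$$
This includes the case $m<n$, where $\widetilde H^{-1}(\emptyset,\k)=\k$.
\end{proof}

\end{document}
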